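\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\DeclareMathOperator\Sig{Sig}
\DeclareMathOperator\cost{cost}

\begin{document}
\title{Signatures for long positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the closure of a positive braid with $\ell$ crossings on
$n$ strands has signature at least $\ell/3-(n-1)$. The homogenized
signature of a positive braid is therefore at least one third of its
length, whatever the number of strands; the best published constant is
one quarter. We also show that for every $n\ge5$ the optimal constant is
at most $11/25$. Its exact value remains open. One step in the upper bound uses an idea
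of Kalinov, Vogan, and Xu: the two halves of the imaginary spectrum of a
Dirac operator cancel in a signature.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{subequations}
Suppose that
\begin{equation}
\beta=\sigma_{i_1}\cdots\sigma_{i_\ell},\qquad 1\le i_p\le n-1,
\end{equation}
is a positive braid on $n$ strands, of length $\ell=\ell(\beta)$. Write
$\Sig(\beta)$ for the signature of its closure, with the sign convention
$\Sig(\sigma_1^3)=2$. If every generator occurs in $\beta$, then a
minimal Seifert surface has first Betti number $b_1=\ell-n+1$, and
$\Sig(\beta)\le b_1$. The question is how much smaller than $b_1$ the
signature can be. By \cite{GG}, the \emph{homogenized signature}
\begin{equation}
\overline{\Sig}(\beta)=\lim_{m\to\infty}\Sig(\beta^m)/m
\end{equation}
exists. For long braids the question therefore asks for the constants
\begin{equation}
c_n=\inf\big\{\overline{\Sig}(\beta)/\ell(\beta)\ \big|\ \beta\ne1
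\text{ a positive braid on $n$ strands}\big\}.
\end{equation}
It is known that $c_2=1$ and $c_3=c_4=1/2$ (\cite{St}, \cite{F2}). Our
result confines all the remaining constants to a short interval.
\end{subequations}

\begin{theorem}\label{thm:intro}
Suppose $\beta$ is a positive braid of length $\ell$ on $n$ strands, and
put
$$\gamma=\sigma_3\cdot\sigma_1\sigma_2^2\sigma_1\cdot
(\sigma_3\sigma_2\sigma_4\sigma_3)^4\cdot\sigma_1\sigma_2^2\sigma_1,
\qquad \ell(\gamma)=25.$$
\begin{enumerate}
\item We have $\Sig(\beta)\ge \ell/3-(n-1)$, and consequently
$\overline{\Sig}(\beta)\ge\ell/3$.
\item For every $m\ge1$, $\Sig(\gamma^m)=11m+\gcd(m,2)$.
\item For every $n\ge5$,
$$1/3\ \le\ c_n\ \le\ 11/25.$$
\end{enumerate}
\end{theorem}

The main assertion is (1). The theorem falls short of a complete answer
in two ways: it does not determine $c_n$, and the error term in (1) makes
it weak for braids that are short compared with their number of strands.

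Rudolph \cite{Ru} proved that nontrivial positive braid links have
positive signature. Feller \cite{F1} found the first linear bound, and
conjectured that $\Sig(\beta)>b_1/2$ unless the closure is an unlink; he
stated the homogenized version as a second conjecture. After
improvements in \cite{BDL} and \cite{F2}, Greene and Liechti \cite{GrL}
reached
$$\Sig(\beta)\ge b_1/4+1/2,$$
which gives $c_n\ge1/4$. Part (1) is stronger than their bound as soon as
$b_1>8n-2$. Combined with the inequality of Kauffman and Taylor
\cite{KT}, it shows that a knot of genus $g$ which is the closure of a
positive $n$-braid has topological four-genus at least $(g-n+1)/3$.

Knots violating Feller's conjecture appear in the recent preprint
\cite{Line}, and we claim no priority for the failure of the conjecture.
Part (2) is included to show how much room is left above $1/3$. We have
not compared its constant with those obtainable from \cite{Line}.

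One step uses a lemma from the work of Kalinov, Vogan, and Xu \cite{KVX}
on finite-dimensional representations. They split a Hermitian space by
the imaginary spectrum of a Dirac operator into two dual isotropic halves
and a kernel, and only the kernel contributes to the signature. For (2)
their lemma applies as it stands. A general braid admits no such exact
cancellation, and for (1) we prove an inequality. The
intersection form of the braid generators is itself a Dirac operator with
imaginary spectrum. Projecting onto one half of that spectrum attaches to
each word a number, its \emph{cost}, and the negative part of the Seifert
form is bounded by the total cost of the pieces in any factorization of
the braid. This estimate is a matrix form of the classical boundedness of
the Maslov cocycle (see \cite{BG}), whose connection with signatures of
braids is due to Gambaudo and Ghys \cite{GG}.

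Section \ref{sec:seifert} writes the Seifert form in terms of the letters
of a word (Proposition \ref{prop:seifert}). Section \ref{sec:dirac}
defines the cost and proves the estimate just described (Proposition
\ref{prop:glue}). A single letter costs more than $1/3$, so the letters
have to be grouped. Section \ref{sec:initial} shows that nine short words
suffice to do this for all positive braids (Proposition
\ref{prop:initial}). Section \ref{sec:calc} deduces the general bound,
Theorem \ref{thm:main}, and ends with the proof of Theorem
\ref{thm:intro}.

\section{Words and Seifert forms}\label{sec:seifert}

\begin{subequations}
Let $\{a_j\}$ be the standard basis of $\ell^2({\mathbb Z})$, and define a
skew form by
\begin{equation}
\omega(a_j,a_{j+1})=1,\qquad \omega(a_j,a_k)=0\quad(|j-k|\ne1).
\end{equation}
Fix a positive word $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$. We say that its
$p$th letter lies in \emph{column} $i_p$. Let $V_w$ be the upper
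triangular $\ell\times\ell$ matrix with
\begin{equation}
(V_w)_{pp}=1,\qquad (V_w)_{pq}=\omega(a_{i_p},a_{i_q})\quad(p<q),
\end{equation}
and put
\begin{equation}
S_w=V_w+V_w^t,\qquad
Z_w=\Big\{x\in{\mathbb R}^\ell\ \Big|\ \sum_p x_pa_{i_p}=0\Big\}.
\end{equation}
If the restriction of $S_w$ to $Z_w$ has negative index $n_-$ and nullity
$n_0$, define
\begin{equation}
\nu(w)=n_-+n_0/2.
\end{equation}
Interchanging two consecutive letters whose columns differ by at least two
only permutes the coordinates. We call this a \emph{commutation}.
\end{subequations}

\begin{proposition}\label{prop:seifert}
Suppose $w$ has length $\ell$ and involves $k$ distinct generators.
\begin{enumerate}
\item $\Sig(w)=\ell-k-2\nu(w)$.
\item $\nu(w^m)\ge m\,\nu(w)$ for every $m\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The standard Seifert surface has a disc for each strand and a band for
each letter. Its first homology has a basis of \emph{bricks} $[p,p']$,
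where $p<p'$ are consecutive positions in one column. With suitable
orientations the symmetrized Seifert form is as follows (see \cite{Co}).
Each brick has square $2$, and two bricks sharing a position have product
$-1$. A brick $[p,p']$ in column $i$ and a brick $[q,q']$ in column $i+1$
have product $1$ if $p<q<p'<q'$, and product $-1$ if $q<p<q'<p'$. All
other products vanish.

Send $[p,p']$ to the difference of the $p$th and $p'$th coordinate
vectors. These differences form a basis of $Z_w$, and substitution shows
that their products under $S_w/2$ are the ones just listed. Since
$\dim Z_w=\ell-k$, part (1) follows.

The $m$ copies of $Z_w$ inside $Z_{w^m}$ are mutually orthogonal, because
the product of $x$ in one copy with $y$ in a later copy is
$\omega(\sum x_pa_{i_p},\sum y_qa_{i_q})=0$. Neither $n_-$ nor $n_-+n_0$
increases under restriction to a subspace. This proves (2).
\end{proof}

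\section{Dirac operator and cost}\label{sec:dirac}

We begin with the observation on which \cite{KVX} rests.

\begin{lemma}[{\cite[Section 5]{KVX}}]\label{lemma:KVX}
Suppose $D$ is a diagonalizable operator with purely imaginary
eigenvalues, self-adjoint for a nondegenerate Hermitian form on a
finite-dimensional space. Then the sums of the eigenspaces with
eigenvalues in $i{\mathbb R}_{>0}$ and in $i{\mathbb R}_{<0}$ are isotropic
and dual to each other. The signature of the form is therefore the
signature of its restriction to $\ker D$.
\end{lemma}

\begin{subequations}\label{se:cost}
The matrix of $\omega$ is the discrete Dirac operator
\begin{equation}
(Dx)_j=x_{j+1}-x_{j-1}.
\end{equation}
It is self-adjoint for the indefinite form
$\sum(-1)^jx_j\overline{y_j}$. Under the Fourier transform
$a_j\mapsto e^{ijt}$ it becomes multiplication by $-2i\sin t$, so the two
isotropic halves are $0<t<\pi$ and $-\pi<t<0$. We keep the first half,
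weighted by the size of the eigenvalue:
\begin{equation}
h_{jk}=\frac2\pi\int_0^\pi e^{i(j-k)t}\sin t\,dt.
\end{equation}
This is a positive semidefinite Hermitian matrix. Its imaginary part is
$-\omega(a_j,a_k)$, and its real part vanishes when $j-k$ is odd. With
$r=4/\pi$,
\begin{equation}\label{eq:h}
h_{jj}=r,\qquad h_{j,j+1}=-i,\qquad h_{j,j+2}=-r/3,\qquad h_{j,j+3}=0.
\end{equation}
For the finitely many columns in use, choose complex column vectors $b_j$
with $b_j^t\overline{b_k}=h_{jk}$. Given a word $w$, let $B_w$ be the matrix
with columns $b_{i_1},\ldots,b_{i_\ell}$, and put
$h_w=B_w^t\overline{B_w}$. The imaginary part of $h_w$ is $V_w^t-V_w$.
Hence the complex symmetric matrix
\begin{equation}\label{eq:A}
A_w=S_w+i\operatorname{Re}h_w=2V_w^t+ih_w=2V_w+i\overline{h_w}
\end{equation}
has positive semidefinite imaginary part, and agrees with $S_w$ as a form
on $Z_w$. Above the diagonal it agrees with $ih_w$. In other words, a
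letter interacts with later letters only through one half of the spectrum
of $D$.

If $A$ is an invertible complex symmetric matrix with
$\operatorname{Im}A\ge0$, then its eigenvalues $\lambda$ lie in the closed
upper half plane, and we set
\begin{equation}
\Phi(A)=\frac1\pi\sum_\lambda\arg\lambda,\qquad 0\le\arg\lambda\le\pi.
\end{equation}
This is a continuous branch of $\pi^{-1}\arg\det A$. Suppose that
$\operatorname{Im}A>0$, that $A_{11}$ is a principal block, and that
$A/A_{11}$ is the Schur complement. We have $y^*(A/A_{11})y=x^*Ax$ for
$x=(-A_{11}^{-1}A_{12}y,y)$, so $A/A_{11}$ also has positive definite
imaginary part. Moreover
\begin{equation}\label{eq:schur}
\Phi(A)=\Phi(A_{11})+\Phi(A/A_{11}),
\end{equation}
because the two sides are continuous on a convex set, congruent modulo
$2$, and equal at $A=iI$.
\end{subequations}

\begin{lemma}\label{lemma:contract}
Suppose $w$ is a word of length $\ell$; we omit the subscript $w$.
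\begin{enumerate}
\item The matrix $\frac14(V^t)^{-1}\overline h\,V^{-1}h$ has nonnegative
eigenvalues. Write $t_j^2$, with $t_j>0$, for the nonzero ones.
\item $|\det A|^2=4^\ell\prod_j(1+t_j^2)$. In particular $A$ is invertible.
\item The nonzero singular values of
$T=\overline BA^{-1}\overline B^{\,t}$ are $t_j/\sqrt{1+t_j^2}$.
\item The matrix $U=BA^{-1}B^t$ has norm less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$P=I+\tfrac i2\overline B(V^t)^{-1}B^t,\qquad
R=\tfrac12\overline B(V^t)^{-1}\overline B^{\,t}.$$
The matrix in (1) has the same nonzero eigenvalues as $RR^*$, which proves
(1). Expanding the products gives
$$PP^*-RR^*=I+\overline B\Big[\tfrac i2\big((V^t)^{-1}-V^{-1}\big)
+\tfrac14(V^t)^{-1}(h-\overline h)V^{-1}\Big]B^t.$$
The bracket vanishes, since $h-\overline h=-2i(V-V^t)$. Therefore
$PP^*=I+RR^*$. From $A=2V^t+ih$ we get $\det A=2^\ell\det P$, and (2)
follows. The same formula gives
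$P\overline B=\frac12\overline B(V^t)^{-1}A$, so $PT=R$ and
$$T^*T=R^*(I+RR^*)^{-1}R.$$
This is (3). For (4), repeat the argument with $B$ and $\overline B$
interchanged and $V$ in place of $V^t$, using the last expression in
\eqref{eq:A}.
\end{proof}

We can now define
\begin{equation}\label{eq:cost}
\cost(w)=\Phi(A_w)+\frac1\pi\sum_j\arctan t_j.
\end{equation}
The cost is unchanged by commutations and by translation of the columns.
It is also unchanged by the reflection $\sigma_j\mapsto\sigma_{-j}$, which
conjugates $V_w$ and $h_w$ by the diagonal matrix with entries
$(-1)^{i_p}$.

\begin{proposition}\label{prop:glue}
If $w=v_1v_2\cdots v_k$ is any factorization into words, then
$$\nu(w)\ \le\ \Phi(A_w)\ \le\ \cost(v_1)+\cdots+\cost(v_k).$$
\end{proposition}

\begin{proof}
Write $A^\epsilon=A+i\epsilon I$ for $\epsilon>0$. Choose an orthonormal
basis of ${\mathbb R}^\ell$ beginning with a basis of $Z_w$. By
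\eqref{eq:schur},
$$\Phi(A^\epsilon_w)\ge\Phi\big(S_w|_{Z_w}+i\epsilon I\big).$$
The right side tends to $\nu(w)$ as $\epsilon\to0$, and the first
inequality follows.

Since $\Phi(A_{v_1})\le\cost(v_1)$, the second inequality will follow by
induction from
\begin{equation}\label{eq:step}
\Phi(A_{uv})\le\Phi(A_u)+\cost(v).
\end{equation}
The upper right block of $A^\epsilon_{uv}$ is $iB_u^t\overline{B_v}$.
Define $U_u^\epsilon$ and $T_v^\epsilon$ as in Lemma \ref{lemma:contract},
with $A^\epsilon$ in place of $A$. For small $\epsilon$ both have norm less
than $1$, and
$$A^\epsilon_{uv}/A^\epsilon_u
=A_v^\epsilon+\overline{B_v}^{\,t}\,U_u^\epsilon\,\overline{B_v}.$$
The segment joining $A_v^\epsilon$ to this matrix consists of matrices with
positive definite imaginary part. The determinant along it is
$$\det(A_v^\epsilon)\det(I+sU_u^\epsilon T_v^\epsilon),\qquad 0\le s\le1.$$
Let $\mu_j$ be the eigenvalues of $U_u^\epsilon T_v^\epsilon$; they lie in
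the open unit disc. Following the argument along the segment, and using
\eqref{eq:schur}, we find
$$\Phi(A^\epsilon_{uv})=\Phi(A^\epsilon_u)+\Phi(A^\epsilon_v)
+\frac1\pi\sum_j\arg(1+\mu_j),$$
where the last arguments lie in $(-\pi/2,\pi/2)$. Each of them is at most
$\arcsin|\mu_j|$.

Weyl's inequality \cite{We} says that $\sum f(|\mu_j|)\le\sum f(s_j)$ for
the eigenvalues $\mu_j$ and singular values $s_j$ of a matrix, provided
that $f$ is increasing and $f(e^x)$ is convex. It applies to $f=\arcsin$,
whose Taylor coefficients are nonnegative. The singular values of
$U_u^\epsilon T_v^\epsilon$ are bounded by those of $T_v^\epsilon$, so
$$\sum_j\arg(1+\mu_j)\le\sum_j\arcsin s_j(T_v^\epsilon).$$
As $\epsilon\to0$ the right side tends to $\sum\arctan t_j$, by Lemma
\ref{lemma:contract}(3). This proves \eqref{eq:step}.
\end{proof}

\section{Initial segments}\label{sec:initial}

Define the \emph{excess} of a word $v$ to be $\cost(v)-\ell(v)/3$. Table
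\ref{tab:cost} lists the nine values that we need. Each row is a direct
evaluation of \eqref{eq:cost} for a matrix of size at most five, with
entries given by \eqref{eq:h} and \eqref{eq:A}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|r|l|c|r}
$v$ & $\det A_v$ & $t_j$ & cost & excess $\le$\\ \hline
$\sigma_1$ & $2+1.273i$ & $0.637$ & $0.3609$ & $0.028$\\
$\sigma_1^2$ & $4+5.093i$ & $1.273$ & $0.5762$ & $-0.090$\\
$\sigma_1\sigma_2$ & $1.379+5.093i$ & $0.825,\ 0.188$ & $0.6946$ & $0.029$\\
$\sigma_1\sigma_2\sigma_1$ & $-2.485+10.186i$ & $0.557,\ 0.557$ & $0.8998$ & $-0.099$\\
$\sigma_1\sigma_2\sigma_3$ & $-5.367+10.049i$ & $0.966,\ 0.204,\ 0.087$ & $0.9922$ & $-0.007$\\
$\sigma_1\sigma_3\sigma_2$ & $-5.367+11.746i$ & $1.098,\ 0.424,\ 0.037$ & $1.0407$ & $0.041$\\
$\sigma_1\sigma_2\sigma_3\sigma_4$ & $-23.005+7.391i$ & $1.065,\ 0.247,\ 0.076,\ 0.045$ & $1.2764$ & $-0.056$\\
$\sigma_2\sigma_1\sigma_3\sigma_2$ & $-23.056+6.242i$ & $0.935,\ 0.424,\ 0.086$ & $1.3104$ & $-0.022$\\
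$\sigma_1\sigma_3\sigma_2\sigma_4\sigma_3$ & $-52.614-24.611i$ & $1.271,\ 0.470,\ 0.177,\ 0.017$ & $1.6282$ & $-0.038$
\end{tabular}
\caption{Costs of short words. The last column is an upper bound; the
other entries are rounded.}
\label{tab:cost}
\end{table}

For a single letter, $A=2+ir$ and $t_1=r/2$, so the cost is
$(2/\pi)\arctan(2/\pi)$. Proposition \ref{prop:glue} then gives
$0\le\Phi(A_v)<2$ for words of length at most five. In every row,
therefore, $\pi\Phi(A_v)$ is the argument of $\det A_v$ taken in
$[0,2\pi)$. For the last row, with $\alpha=2+ir$ and $\eta=-ir/3$,
$$A_v=\begin{pmatrix}
\alpha&\eta&1&0&\eta\\
\eta&\alpha&-1&1&ir\\
1&-1&\alpha&\eta&1\\
0&1&\eta&\alpha&-1\\
\eta&ir&1&-1&\alpha\end{pmatrix}.$$
Here $\pi\Phi(A_v)=3.5791$, the $t_j^2$ are the roots of
$$y^4-1.86807y^3+0.41545y^2-0.01134y+3.22\cdot10^{-6},$$
and $\sum\arctan t_j=1.5361$, to the precision shown. Lemma
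\ref{lemma:contract}(2) provides a check on each row.

\begin{proposition}\label{prop:initial}
Suppose some generator occurs twice in the positive word $w$. Then
commutations transform $w$ into $v_1\cdots v_kw'$, where $k\ge1$ and the
excesses of the nonempty words $v_1,\ldots,v_k$ have negative sum.
\end{proposition}

\begin{proof}
Give the letters of $w$ the partial order generated by $p\prec q$ whenever
$p<q$ and $|i_p-i_q|\le1$. (This is the \emph{heap} of $w$; see
\cite{Vi}.) Any subset closed under passing to smaller elements can be
moved to the front of $w$ by commutations.

Let $z$ be the first letter of $w$ that repeats an earlier letter $z'$.
Translate the columns so that both are $\sigma_0$, and let $I$ be the set
of letters $\preceq z$. The letters before $z$ lie in distinct columns. An
increasing chain from a letter in column $j<0$ to $z$ must therefore begin
by passing through the columns $j,j+1,\ldots,-1$ in that order. The same
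holds on the right. So $I$ consists of $z'$, $z$, and two possibly empty
chains
$$\sigma_{-p}\prec\cdots\prec\sigma_{-1},\qquad
\sigma_q\prec\cdots\prec\sigma_1.$$
There are three cases, according to how many of $\sigma_{-1}$ and
$\sigma_1$ lie between $z'$ and $z$. Up to reflection and commutations,
$I$ spells one of the words
\begin{align*}
\text{(a)}\quad&(\sigma_{-p}\cdots\sigma_{-1})(\sigma_q\cdots\sigma_1)\,\sigma_0^2,\\
\text{(b)}\quad&(\sigma_{-p}\cdots\sigma_{-1})(\sigma_q\cdots\sigma_2)\,\sigma_0\sigma_1\sigma_0,\\
\text{(c)}\quad&(\sigma_{-p}\cdots\sigma_{-2})(\sigma_q\cdots\sigma_2)\,\sigma_0\sigma_{-1}\sigma_1\sigma_0.
\end{align*}
In each case the two runs in parentheses commute. If one of them has at
least three letters, move it to the front and take its first three letters
as $v_1$. The excess is at most $-0.007$.

We may therefore assume that the lengths $d$ and $e$ of the two runs are at
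most two, so that each run has excess at most $0.029$. In case (a) the
displayed factorization has total excess at most $0.058-0.090$. In case (b)
it has total excess at most $0.058-0.099$. In case (c), a reflection lets
us assume $d\ge e$, and we regroup the letters as follows.
$$\begin{array}{c|l|l}
(d,e)&\text{factorization}&\text{total excess at most}\\ \hline
(0,0)&(\sigma_0\sigma_{-1}\sigma_1\sigma_0)&-0.022\\
(1,0)&(\sigma_{-2}\sigma_0\sigma_{-1}\sigma_1\sigma_0)&-0.038\\
(1,1)&(\sigma_2)(\sigma_{-2}\sigma_0\sigma_{-1}\sigma_1\sigma_0)&0.028-0.038\\
(2,0)&(\sigma_0\sigma_1)(\sigma_{-3}\sigma_{-2}\sigma_{-1}\sigma_0)&0.029-0.056\\
(2,1)&(\sigma_0\sigma_2\sigma_1)(\sigma_{-3}\sigma_{-2}\sigma_{-1}\sigma_0)&0.041-0.056\\
(2,2)&(\sigma_0)(\sigma_3\sigma_2\sigma_1)(\sigma_{-3}\sigma_{-2}\sigma_{-1}\sigma_0)&0.028-0.007-0.056
\end{array}$$
Every factor is a translate or reflected translate of a word in Table
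\ref{tab:cost}, and every total is negative.
\end{proof}

\section{Signature calculation}\label{sec:calc}

The last two sections combine to give a bound in which the number of
strands does not appear.

\begin{theorem}\label{thm:main}
Every positive word $w$ of length $\ell$ satisfies $\nu(w)\le\ell/3$. If
$w$ involves $k$ distinct generators, then
$$\Sig(w)\ge\ell/3-k.$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:initial} to $w^m$, then to the remaining word,
and so on. The process stops at a word with no repeated generator. That
word has at most $k$ letters, and we split it into single letters. Up to
commutations we have now factored $w^m$ into words of total excess at most
$0.028k$. By Propositions \ref{prop:seifert}(2) and \ref{prop:glue},
$$m\,\nu(w)\le\nu(w^m)\le m\ell/3+0.028k.$$
Dividing by $m$ and letting $m$ tend to infinity gives $\nu(w)\le\ell/3$.
The bound on the signature follows from Proposition \ref{prop:seifert}(1).
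\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Part (1) follows from Theorem \ref{thm:main}, applied to $\beta$ and to its
powers. Adding trivial strands does not change the signature, so (3)
follows from (1) and (2).

\begin{subequations}
For (2) we use the formula of Gordon and Litherland \cite{GoL}, which for a
positive five-strand braid involving every generator reads as follows
(compare \cite[Section 2]{GrL}). The letters $\sigma_2$ and $\sigma_4$ cut
columns $2$ and $4$ of the closed diagram into regions. Attach a real
variable to each of these regions, and the value $0$ to the region left of
the first strand. A letter $\sigma_1$ or $\sigma_3$ joins two such regions
horizontally, and a letter $\sigma_2$ or $\sigma_4$ joins two vertically.
Let $Q$ be the sum of the squared differences across the odd letters, minus
the sum of the squared differences across the even letters. Then
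\begin{equation}\label{eq:GL}
\Sig=\#\{\text{odd letters}\}-\operatorname{sign}Q.
\end{equation}

The word $\gamma$ has $13$ odd letters. In each of the $m$ copies of
$\gamma$, let $f_0,\ldots,f_7$ be the regions just before the eight letters
$\sigma_2$, and $e_0,\ldots,e_3$ those just before the four letters
$\sigma_4$. A prime refers to the next copy, cyclically, and we put
$f_8=f_0'$ and $e_4=e_0'$. Then $Q$ is the sum over the copies of
\begin{multline}
2f_0^2+f_2^2+f_6^2+(f_0-e_0)^2+(f_2-e_0)^2+(f_6-e_0')^2\\
+2\sum_{j=1}^3(f_{j+2}-e_j)^2-\sum_{j=0}^7(f_j-f_{j+1})^2
-\sum_{j=0}^3(e_j-e_{j+1})^2.
\end{multline}

Put $x=(f_3,e_2,f_5)^t$ and $y=(e_1,f_4,e_3)^t$, and let $C$ be the Cartan
matrix of type $A_3$. The terms of $Q$ involving these six variables are
\begin{equation}
-2x^tCy+2(f_2,0,f_6)\,x+2(e_0,0,e_0')\,y.
\end{equation}
The operator $(x,y)\mapsto(Cy,-Cx)$ is self-adjoint for the form $-2x^tCy$,
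and its square is $-C^2$ on each summand. Its eigenvalues are imaginary and
nonzero, so by Lemma \ref{lemma:KVX} these variables contribute nothing to
the signature. (They come from the factor
$(\sigma_3\sigma_2\sigma_4\sigma_3)^4$ of $\gamma$, which is a two-strand
cable. Such cables are the source of the examples of slope $1/2$ in
\cite{F2}.) Completing the square replaces their terms by
$$2(f_2,0,f_6)\,C^{-1}(e_0,0,e_0')^t
=\tfrac12\big(3f_2e_0+f_2e_0'+f_6e_0+3f_6e_0'\big).$$
The variables $f_1$ and $f_7$ have diagonal coefficient $-2$, and
eliminating them contributes $-2m$ to the signature. The form that remains,
in the $4m$ variables $f_0,f_2,f_6,e_0$, is
\begin{equation}
Q_0=\sum\Big[(f_0-e_0)^2+\tfrac12(f_0+f_2)^2+\tfrac12(f_6+f_0')^2
+\tfrac12(e_0'-e_0)(f_2-f_6)\Big].
\end{equation}
Write $\delta=e_0'-e_0$, and $\delta^-$ for the same quantity in the
preceding copy. Summation by parts gives
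\begin{multline}
Q_0=\sum\Big[\tfrac12\big(f_0+f_2+\tfrac12\delta\big)^2
+\tfrac12\big(f_6+f_0'-\tfrac12\delta\big)^2\\
+\big(f_0-e_0-\tfrac14(\delta-\delta^-)\big)^2
+\tfrac1{16}(\delta+\delta^-)^2\Big].
\end{multline}
So $Q_0$ is positive semidefinite. A null vector is determined by its
coordinates $e_0$, and the only condition on these is that they have period
two in ${\mathbb Z}/m{\mathbb Z}$. The nullity is therefore $\gcd(m,2)$,
and
$$\operatorname{sign}Q=-2m+4m-\gcd(m,2).$$
Now \eqref{eq:GL} gives $\Sig(\gamma^m)=11m+\gcd(m,2)$.
\end{subequations}
\end{proof}

\end{document}
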